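\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Unit Interval Orders and \\ the Complexity of Their $f$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skandera and Reed asked for a characterization of the $f$-vectors of unit interval orders, which are also the $f$-vectors of $({\bf 3}+{\bf 1})$-free posets. We prove that recognizing these vectors is NP-complete, so that no analog of the Kruskal--Katona theorem exists for them unless $\mathrm{P}=\mathrm{NP}$. The difficulty is already present in height four. There we exhibit an explicit vector, depending on two positive integers $s$ and $w$, that comes from a unit interval order if and only if $w$ is a product of two positive integers with sum at most $s$. It follows that the case of height four is at least as hard as factoring and is NP-hard under randomized reductions. We also prove that recognizing the $f$-vectors of arbitrary posets is strongly NP-complete, and that recognizing the $f$-vectors of flag simplicial polytopes, or of flag spheres, is strongly NP-hard.
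\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A finite poset is a \emph{unit interval order} if its elements can be drawn as closed intervals of length one so that $x<y$ exactly when the interval of $x$ lies entirely to the left of the interval of $y$. Luce~\cite{rL56} used these posets to model preferences, and Scott and Suppes~\cite{SS58} described them by two forbidden subposets. They have since become central objects in algebraic combinatorics, largely because questions about the bigger class of $({\bf 3}+{\bf 1})$-free posets often reduce to them.

One such question concerns the \emph{$f$-vector}, which lists the number of chains of each size. For a $({\bf 3}+{\bf 1})$-free poset, the generating polynomial of these numbers has only real roots \cite{rS98,mS01}. Skandera and Reed~\cite{SR03} proved that every $({\bf 3}+{\bf 1})$-free poset shares its $f$-vector with a unit interval order, and they asked which vectors arise in this way. Chavez and Gotti~\cite[Section~8]{CG18} returned to the problem in their study of unit interval positroids and suggested approaching it through lattice paths in the antiadjacency matrix.

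The models for an answer are the Kruskal--Katona theorem for simplicial complexes, its colored version \cite{FFK88}, and the $g$-theorem for simplicial polytopes \cite{BL81,rS80}. Each of them gives a test that runs in time polynomial in the number of digits of the vector, and Nevo~\cite{eN19} has proposed the existence of such a test as a way to compare classes of $f$-vectors. For posets, flag complexes, and flag spheres, strong necessary conditions are known (see \cite{aF08} and the survey \cite{hZ18}), but no characterization has been found.

Here we show that the problem of Skandera and Reed has no answer of this kind unless $\mathrm{P}=\mathrm{NP}$. Integers are written in binary unless we say otherwise.

\begin{maintheorem*}
Consider the problem of deciding whether a given integer vector is the $f$-vector of a unit interval order or, equivalently, of a $({\bf 3}+{\bf 1})$-free poset.
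\begin{enumerate}
\item This problem is NP-complete.
\item Its restriction to vectors $(1,f_0,f_1,f_2,f_3)$ is NP-hard under zero-error randomized reductions. Moreover, factoring integers reduces to this restriction in deterministic polynomial time.
\end{enumerate}
\end{maintheorem*}

The second part comes from an exact description of a two-parameter slice of the set of $f$-vectors.

\begin{theorem} \label{thm:four}
Let $s$ and $w$ be positive integers, and set
\[
Y=\big(1+27s^4z\big)\big(1+(27s^4+3s^2)z\big).
\]
The coefficients of $Y^2-sz^2Y+wz^4$ form the $f$-vector of a unit interval order if and only if $w=ab$ for some positive integers $a$ and $b$ with $a+b\le s$.
\end{theorem}

\begin{example}
Take $s=5$. The values $w=4,5,6$ give three real-rooted polynomials that differ only in their leading coefficients, which are consecutive integers. The first and the third count the chains of unit interval orders with $67650$ elements, while the second comes from no unit interval order. More generally, for $s=w\ge 2$ the vector in Theorem~\ref{thm:four} comes from a unit interval order precisely when $w$ is composite.
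\end{example}

The method behind the first part of the main theorem applies to other classes as well. In particular, it shows that the $g$-theorem has no efficiently checkable counterpart for flag polytopes unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem} \label{thm:others}
Recognizing $f$-vectors is NP-complete for posets and for interval orders, and it is NP-hard for flag simplicial polytopes and for flag spheres. These statements remain true when the number $f_0$ of vertices is written in unary.
\end{theorem}

Some of our arguments have precedents. Murai and Nevo~\cite{MN14} met multiplicative conditions in their description of the flag $f$-vectors of Gorenstein* posets of rank five, and Nevo~\cite{eN19} asked whether those conditions are hard to test. Borobia and Canogar~\cite{BC17} proved that the real nonnegative inverse eigenvalue problem is NP-hard; as in that setting, we use a repeated dominant root to force a decomposition. The idea of encoding subset sums by the divisors of an integer is attributed to Alon and Kilian in \cite[Chapter~2]{AB09}.

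The sections are arranged in the following way. Section~\ref{sec:background} collects definitions and known results. In Section~\ref{sec:tridiagonal} we relate unit interval orders to tridiagonal matrices, and in Section~\ref{sec:four} we use this relation to prove Theorem~\ref{thm:four} and the second part of the main theorem. Section~\ref{sec:tools} contains two general tools, which Section~\ref{sec:complete} applies to prove the first part. Theorem~\ref{thm:others} is proved in Section~\ref{sec:others}.

\section{Background and Notation} \label{sec:background}

All posets and graphs are finite. The \emph{height} of a poset is the largest size of a chain.

\begin{definition}
Let $P$ be a poset of height $d$, and let $f_{i-1}$ count its $i$-element chains. The \emph{$f$-vector} of $P$ is $(1,f_0,\dots,f_{d-1})$, and its \emph{chain polynomial} is $F_P=1+f_0z+\dots+f_{d-1}z^d$.
\end{definition}

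We write ${\bf m}+{\bf n}$ for the disjoint union of chains of sizes $m$ and $n$. The \emph{interval orders} are the posets with no induced ${\bf 2}+{\bf 2}$ or, equivalently, those whose strict down-sets are nested. The unit interval orders are the interval orders with no induced ${\bf 3}+{\bf 1}$ \cite{SS58}. Both classes are closed under ordinal sums, and the chain polynomial of an ordinal sum is the product of the chain polynomials of the summands.

Every sequence of integers $0=m_1\le m_2\le\dots\le m_n$ with $m_j<j$ defines a unit interval order $P$ on $[n]$ by the rule
\[
i<_P j \quad\text{if and only if}\quad i\le m_j,
\]
and every unit interval order can be labeled in this way. This restates the correspondence with Dyck matrices in \cite[Proposition~5]{SR03} and \cite[Section~3]{CG18}. We always use such a labeling. Let $F_j$ be the chain polynomial of the subposet on $[j]$, with $F_0=1$. Separating the chains that contain $j$ gives
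\begin{equation} \label{eq:recurrence}
F_j=F_{j-1}+zF_{m_j}.
\end{equation}

\begin{definition}
We call $F_0,\dots,F_n$ the \emph{initial polynomials} of $P$, and we say that $F_m$ is \emph{available} if $m_n\le m\le n$. To \emph{append an element over} an available $F_m$ is to extend the sequence by $m_{n+1}=m$.
\end{definition}

Appending an element over $F_m$ adds $zF_m$ to the chain polynomial. Afterwards $F_m$ and all later initial polynomials are available.

\begin{example}
The sequence $(0,0,1,2,3)$ has $F_3=1+3z+z^2$, $F_4=1+4z+3z^2$, and $F_5=1+5z+6z^2+z^3$. These three polynomials are the available ones.
\end{example}

The \emph{independence polynomial} $I_G$ of a graph $G$ counts its independent sets by size. It is multiplicative over connected components. A \emph{flag complex} is the complex of independent sets of a graph, and a simplicial polytope is \emph{flag} if its boundary complex is. The \emph{face polynomial} of a complex counts its faces by size, and its coefficients form the $f$-vector. The chain polynomial of a poset is the independence polynomial of its incomparability graph. This graph is \emph{claw-free} (that is, it has no induced $K_{1,3}$) when the poset is $({\bf 3}+{\bf 1})$-free.

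Our reductions start from three standard problems about positive integers.

\begin{theorem} \cite[Problems SP12, SP16, and SP15]{GJ79} \label{thm:GJ}
The following problems are NP-complete, the last two even when the input is written in unary.
\begin{enumerate}
\item \emph{Balanced partition.} Can $x_1,\dots,x_{2k}$ be split into two groups of size $k$ with equal sums?
\item \emph{Numerical matching.} Given three lists of length $k$ whose entries add up to $kB$, can the entries be split into triples of sum $B$, each with one entry from every list?
\item \emph{3-partition.} Given $a_1,\dots,a_{3k}$ with sum $kT$ and with $T/4<a_j<T/2$, can they be split into triples of sum $T$?
\end{enumerate}
\end{theorem}

A \emph{zero-error randomized reduction} runs in expected polynomial time and always outputs an instance having the same answer as its input.

\section{Unit Interval Orders from Tridiagonal Matrices} \label{sec:tridiagonal}

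In this section we determine which polynomials $\prod_i(1+x_iz)$ come from unit interval orders when the numbers $x_i$ are large and close together.

\begin{definition}
An \emph{integral Jacobi matrix} is a symmetric tridiagonal matrix with diagonal entries $a_1,\dots,a_d\in\mathbb{Z}$ and off-diagonal entries $\sqrt{b_1},\dots,\sqrt{b_{d-1}}$, where the $b_i$ are nonnegative integers. We set $b_0=b_d=0$.
\end{definition}

\begin{prop} \label{prop:jacobi}
Let $p=\prod_{i=1}^d(x-\xi_i)$ have integer coefficients, let $K=\sum_i\xi_i^2$, and let $M>|K|$ be an integer. Then $\prod_i\big(1+(M+\xi_i)z\big)$ is the chain polynomial of a unit interval order of height $d$ if and only if $p$ is the characteristic polynomial of an integral Jacobi matrix.
\end{prop}

\begin{proof}
Suppose that a unit interval order $P$ is cut into consecutive antichains $A_1,\dots,A_d$ such that all of $A_i$ lies below all of $A_j$ whenever $j\ge i+2$. Write $|A_i|=M+a_i$, and let $b_i$ count the incomparable pairs in $A_i\times A_{i+1}$. Let $J$ be the integral Jacobi matrix with these entries. We claim that
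\begin{equation} \label{eq:det}
F_P=\det\big((1+Mz)I+zJ\big) \qquad\text{if}\quad M>\sum_i a_i^2+2\sum_i b_i.
\end{equation}
The elements of $A_i$ that are incomparable with some element of $A_{i-1}$ form an initial segment of $A_i$ of size at most $b_{i-1}$. Those incomparable with some element of $A_{i+1}$ form a final segment of size at most $b_i$. The assumption on $M$ gives $|A_i|>b_{i-1}+b_i$, so these segments are disjoint. Now a chain is a choice of at most one element from each $A_i$ that contains no incomparable pair, and we have just seen that two incomparable pairs in such a choice cannot share an element. By inclusion-exclusion,
\[
F_P=\sum_S\ \prod_{i\in S}(-b_iz^2)\prod_{j\notin S\cup(S+1)}\big(1+(M+a_j)z\big),
\]
where $S$ runs over the subsets of $[d-1]$ with no two consecutive elements. This is the expansion of the determinant in \eqref{eq:det}.

Assume first that $P$ has height $d$ and the stated chain polynomial. Let $A_i$ consist of the elements $j$ such that the longest chain ending at $j$ has size $i$. Since the strict down-sets are increasing initial segments of $[n]$, these antichains are as above. Comparing the coefficients of $z$ and $z^2$, we find that
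\[
\sum_i a_i=\sum_i\xi_i \qquad\text{and}\qquad \sum_i a_i^2+2\sum_i b_i=K.
\]
Hence \eqref{eq:det} applies, and $p$ is the characteristic polynomial of $J$.

Conversely, let $p$ be the characteristic polynomial of $J$, so that $K=\operatorname{tr}J^2=\sum a_i^2+2\sum b_i$. Take consecutive blocks $A_i$ of sizes $M+a_i$, and put $m_j=0$ on $A_1$. Put $m_j=\max A_i-1$ for the first $b_i$ elements of $A_{i+1}$, and $m_j=\max A_i$ for the others. This defines a unit interval order, and \eqref{eq:det} gives its chain polynomial.
\end{proof}

\section{The $f$-vectors of Height Four} \label{sec:four}

A $4\times4$ tridiagonal matrix has seven parameters and only four eigenvalues. We remove most of this freedom by placing the eigenvalues in two tight clusters.

\begin{lemma} \label{lem:clusters}
Let $s$ and $w$ be positive integers, let $L=3s^2$, and write $y=x(x-L)$. Then $y^2-sy+w$ is the characteristic polynomial of an integral Jacobi matrix if and only if $w=ab$ for some positive integers $a$ and $b$ with $a+b\le s$.
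\end{lemma}

\begin{proof}
If the diagonal of a $4\times4$ integral Jacobi matrix alternates between $0$ and $L$, then its characteristic polynomial is
\begin{equation} \label{eq:alternating}
y^2-(b_1+b_2+b_3)y+b_1b_3.
\end{equation}
Given $a$ and $b$, we may therefore take $(b_1,b_2,b_3)=(a,s-a-b,b)$.

Conversely, let $J$ have characteristic polynomial $y^2-sy+w$, and set $X=J^2-LJ$. The eigenvalues of the symmetric matrix $X$ are the roots $\eta_1,\eta_2$ of $\eta^2-s\eta+w$, each taken twice. Thus $\eta_1$ and $\eta_2$ are real, and so they lie in $(0,s)$. It follows that $J$ has two eigenvalues in $(-\frac13,0)$ and two in $(L,L+\frac13)$. None of them is an integer, so $b_1$ and $b_3$ are positive.

Suppose that $b_2=0$. Then $J$ consists of two $2\times 2$ blocks with integer traces. Each block must take one eigenvalue from each of the two intervals and have trace $L$. If its eigenvalues are $\xi$ and $L-\xi$, then $\xi(\xi-L)$ is the negative of its determinant, which is an integer. Hence $\eta_1$ and $\eta_2$ are positive integers with sum $s$ and product $w$.

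Suppose now that $b_2\ge1$. The entries of $X$ have absolute value less than $s$, its diagonal entries are positive, and
\begin{align*}
X_{i,i}&=a_i(a_i-L)+b_{i-1}+b_i,\\
X_{i,i+1}&=\sqrt{b_i}\,(a_i+a_{i+1}-L),\\
X_{i,i+2}&=\sqrt{b_ib_{i+1}}.
\end{align*}
The third formula gives $b_i<s^2$ for every $i$. The first then gives $|a_i(a_i-L)|<2s^2\le L-1$, which forces $a_i\in\{0,L\}$. Since $s<L$, the second formula shows that the diagonal alternates. By \eqref{eq:alternating}, we obtain $w=b_1b_3$ and $b_1+b_3\le s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The roots $\xi_1,\dots,\xi_4$ of the polynomial in Lemma~\ref{lem:clusters} satisfy $\sum\xi_i^2=2L^2+2s$, which is less than $M=27s^4$. Grouping them in pairs gives
\[
\prod_{i=1}^4\big(1+(M+\xi_i)z\big)=(Y-\eta_1z^2)(Y-\eta_2z^2)=Y^2-sz^2Y+wz^4,
\]
a polynomial of degree four. Now apply Proposition~\ref{prop:jacobi} and Lemma~\ref{lem:clusters}.
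\end{proof}

The next two results make up the second part of the main theorem.

\begin{cor}
Factoring integers reduces in deterministic polynomial time to recognizing the $f$-vectors of unit interval orders of height four.
\end{cor}

\begin{proof}
Given $w\ge2$, use binary search to find the least $s\le w+1$ for which the vector in Theorem~\ref{thm:four} comes from a unit interval order. The roots of $x^2-sx+w$ are integers with product $w$, and both exceed $1$ unless $w$ is prime. Repeat with the two factors.
\end{proof}

\begin{theorem} \label{thm:random}
Recognizing the $f$-vectors of unit interval orders of height four is NP-hard under zero-error randomized reductions. This problem does not belong to coNP unless $\mathrm{NP}=\mathrm{coNP}$.
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_{2k}$ be an instance of balanced partition, and set $R=100k(x_1+\dots+x_{2k})^2$. After scaling the instance, we may assume that $R$ exceeds any fixed constant. Choose primes
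\[
p_i\in[R^9+R^7x_i,\ R^9+R^7x_i+R^6].
\]
Ingham~\cite{aI37} proved that $[x,x+x^\theta]$ contains $(1+o(1))x^\theta/\log x$ primes for fixed $\theta\in(\frac58,1)$. So the primes have density $\Omega(1/\log R)$ in each of our intervals. Random sampling, together with a deterministic primality test \cite{AKS04}, finds the $p_i$ in expected polynomial time.

From $u-u^2/2\le\log(1+u)\le u$ we obtain $|\log(p_i/R^9)-x_i/R^2|\le R^{-3}$. Set $w=p_1\cdots p_{2k}$. Every factorization $w=ab$ has $a=\prod_{i\in S}p_i$ for some $S\subseteq[2k]$, and then
\[
\log\frac ab=(2|S|-2k)\log R^9+\frac1{R^2}\Big(\sum_{i\in S}x_i-\sum_{i\notin S}x_i\Big)+\varepsilon,
\qquad |\varepsilon|\le\frac1{50R^2}.
\]
Thus $t=|\log(a/b)|$ is at most $1/(50R^2)$ if $S$ solves the instance, and it is at least $1/(2R^2)$ otherwise. The number $(a+b)^2/w=2+2\cosh t$ is at least $4+t^2$, and it is at most $4+2t^2$ when $t\le1$. Consequently, $S$ solves the instance if and only if $a+b\le s$, where
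\[
s=\Big\lfloor\sqrt{4w+w/(100R^4)}\Big\rfloor.
\]
The first assertion now follows from Theorem~\ref{thm:four}. If the problem were in coNP, then the primes $p_i$ and a certificate for the resulting vector would together certify that an instance of balanced partition has no solution. This proves the second assertion.
\end{proof}

In height two, $(1,f_0,f_1)$ comes from a unit interval order exactly when $f_0>0$ and $0<f_1\le f_0^2/4$, as one sees by drawing a Young diagram with $f_1$ boxes inside a $\lfloor f_0/2\rfloor\times\lceil f_0/2\rceil$ rectangle. Our results leave two questions about bounded height unanswered.

\begin{prob}
Can the $f$-vectors of unit interval orders of height three be recognized in polynomial time? Is there a fixed height for which recognition is NP-hard under deterministic reductions?
\end{prob}

\section{Short Certificates and Repeated Roots} \label{sec:tools}

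A poset may be exponentially larger than its $f$-vector, so membership in NP needs a proof. Ours uses the exchange argument of Eisenbrand and Shmonin~\cite{ES06}. Two elements of a poset are \emph{twins} if they have the same strict down-set and the same strict up-set.

\begin{prop} \label{prop:NP}
For posets, for interval orders, and for unit interval orders, recognizing $f$-vectors is in NP.
\end{prop}

\begin{proof}
Each of the three classes is closed under deleting an element and under adding a twin, because neither ${\bf 2}+{\bf 2}$ nor ${\bf 3}+{\bf 1}$ contains twins. Among the members of the class with $f$-vector $(1,f_0,\dots,f_{d-1})$, choose $P$ with the fewest twin classes.

Consider $t$ pairwise incomparable twin classes. Let $v_j\in\mathbb{Z}^d$ record the number of chains of each size through one element of the $j$-th class. These vectors do not depend on the sizes of the $t$ classes, and all their subset sums lie between $0$ and $(f_0,\dots,f_{d-1})$. If $2^t>\prod_i(f_i+1)$, then two disjoint nonempty subfamilies have the same sum. Delete one element from each class in the first subfamily, and add one twin to each class in the second. This preserves the $f$-vector, and repeating it eventually empties a class, contrary to the choice of $P$.

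Hence $t\le\sum_i\log_2(f_i+1)$. As the twin classes can be partitioned into $d$ antichains, there are at most $d\sum_i\log_2(f_i+1)$ of them. The poset of twin classes, together with their sizes, is a certificate of polynomial length. From it one checks the forbidden subposets directly and counts chains by dynamic programming.
\end{proof}

For hardness we use the following known fact (see \cite{GS00,pC13}), whose short proof we include.

\begin{lemma} \label{lem:perron}
If $G$ is a nonempty connected graph, then $I_G$ has a negative root, and its largest negative root is simple.
\end{lemma}

\begin{proof}
Let $\beta$ be the least positive number such that $I_H(-\beta)=0$ for some induced subgraph $H$; it exists because a single vertex gives $1+z$. By continuity, $I_H(-\beta)\ge0$ for all $H$. Choose $H$ minimal with $I_H(-\beta)=0$. If $H\ne G$, then some vertex $v$ outside $H$ has a neighbor in $H$, and
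\[
I_{H+v}(-\beta)=I_H(-\beta)-\beta I_{H-N(v)}(-\beta)<0,
\]
which is impossible. So $H=G$, and every proper induced subgraph has a positive value at $-\beta$. Therefore $I_G'(-\beta)=\sum_vI_{G-v-N(v)}(-\beta)>0$.
\end{proof}

\begin{cor} \label{cor:split}
Let $h,g_1,\dots,g_m\in\mathbb{Z}[z]$ be irreducible with constant term $1$. Suppose that $h$ has a largest negative root $-\beta$ and that no $g_j$ vanishes on $[-\beta,0]$. If $I_G=h^kg_1\cdots g_m$, then there are disjoint sets $S_1,\dots,S_k\subseteq[m]$ such that each $h\prod_{j\in S_i}g_j$ is the independence polynomial of a component of $G$.
\end{cor}

\begin{proof}
By unique factorization, the factors are distributed among the components of $G$. A component that receives a copy of $h$ has $-\beta$ as its largest negative root. By Lemma~\ref{lem:perron}, it receives only one copy.
\end{proof}

\section{NP-completeness for Unit Interval Orders} \label{sec:complete}

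In view of Corollary~\ref{cor:split}, we look for a polynomial that becomes a chain polynomial only after it is multiplied by sufficiently large linear factors. For an integer $T\ge18$, define
\[
h_T=1+T^4z+17T^3z^2+T^2z^3.
\]

\begin{lemma} \label{lem:hT}
The polynomial $h_T$ is irreducible and real-rooted, and it has a root in $(-2/T^4,0)$.
\end{lemma}

\begin{proof}
We have $h_T(0)>0$, $h_T(-2/T^4)<0$, and $h_T(-T)>0$, which proves the last two assertions. A reducible $h_T$ would have a factor $1+mz$ with $m$ a positive integer, and then $m(T^4-m)=T^2(17T-1/m)$. The right side lies strictly between $0$ and $17T^3$. The left side, when positive, is at least $T^4-1$. This is a contradiction.
\end{proof}

\begin{lemma} \label{lem:necessary}
Let $a_1,\dots,a_m\ge2$ be integers. If $h_T\prod_j(1+a_jz)$ is the independence polynomial of a claw-free graph, then $a_1\cdots a_m\ge T/18$.
\end{lemma}

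\begin{proof}
Fix an independent set $S$ of the largest size $d=m+3$. A vertex outside $S$ has at most two neighbors in $S$, so it forms an independent set of size $d-1$ with some elements of $S$. Counting also the $d$ subsets of $S$ of size $d-1$, we see that the coefficient of $z^{d-1}$ is at least the number of vertices. With $\Pi=a_1\cdots a_m$, this gives
\[
17T^3\Pi+T^2\Pi\sum_j\frac1{a_j}\ \ge\ T^4.
\]
We may assume that $\Pi\le T$. Then $m\le T$, and the left side is at most $18T^3\Pi$.
\end{proof}

We will show that this bound has the right order of magnitude. The construction makes two uses of the next lemma.

\begin{lemma} \label{lem:sum}
Let $P$ be a unit interval order on $[n]$, and let $G_0,\dots,G_k$ be available initial polynomials, listed in order. For $j=0,\dots,k$, append $n_j\ge1$ elements over $G_j$, and set $N=\sum_jn_j$. Suppose that the integers $u,S_0,\dots,S_k$ satisfy $S_k\ge0$ and that each term of
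\[
u,\ \ \frac{S_0}{n_0},\ \ \dots,\ \ \frac{S_k}{n_k}
\]
exceeds the next by at least $1$. Then $uF_n+z\sum_jS_jG_j$ is a nonnegative integer combination of $F_n,\dots,F_{n+N}$.
\end{lemma}

\begin{proof}
Write each $S_j$ as a weakly decreasing sum of $n_j$ terms equal to $\lceil S_j/n_j\rceil$ or $\lfloor S_j/n_j\rfloor$. Concatenating these terms gives $u=u_0\ge u_1\ge\dots\ge u_N\ge u_{N+1}=0$. By \eqref{eq:recurrence},
\[
\sum_{i=0}^N(u_i-u_{i+1})F_{n+i}=uF_n+\sum_{i=1}^Nu_i(F_{n+i}-F_{n+i-1})=uF_n+z\sum_jS_jG_j. \qedhere
\]
\end{proof}

\begin{prop} \label{prop:construction}
There is an absolute integer constant $\Lambda>18$ with the following property. If $a,b,c$ are integers with $a\ge\Lambda$, $b\ge a^2$, and $c\ge b^4$, and if $T=abc$, then $h_T\cdot(1+az)(1+bz)(1+cz)$ is the chain polynomial of a unit interval order.
\end{prop}

\begin{proof}
Write $g=(1+az)(1+bz)(1+cz)$. All implied constants below are absolute, and $a$ is assumed to be large. We build the poset in three steps.

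\smallskip
\emph{Step 1.} Start from an antichain of size $a+1$, whose initial polynomials are $1+jz$. Append three elements, over $1+z$, $1+z$, and $1+2z$. The new initial polynomials are
\[
A_0=1+(a+2)z+z^2,\quad A_1=1+(a+3)z+2z^2,\quad A_2=1+(a+4)z+4z^2.
\]
Next append $b$ elements over $1+az$ and $b$ elements over $1+(a+1)z$, and call the resulting chain polynomial $A$. Then append four elements, over $A_0$, $A_0$, $A_1$, and $A_2$. This produces the initial polynomials
\[
B_0=A+zA_0,\quad B_1=B_0+zA_0,\quad B_2=B_1+zA_1,\quad B_3=B_2+zA_2.
\]
Each of them has the form $B_j=1+O(b)z+O(ab)z^2+2^jz^3$.

The second differences of $B_0,\dots,B_3$ are $z^2+z^3$ and $z^2+2z^3$. So $z^2$ and $z^3$ are integer combinations of the $B_j$ with bounded coefficients. From $B_1-B_0=zA_0$ we obtain $z$ with coefficients $O(a)$, and from $B_0$ we then obtain $1$ with coefficients $O(ab)$. Hence the $B_j$ form a $\mathbb{Z}$-basis of the integer polynomials of degree at most three, and the coordinates of a real polynomial $\sum_{i\le3}p_iz^i$ in this basis are
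\begin{equation} \label{eq:coordinates}
O\big(ab|p_0|+a|p_1|+|p_2|+|p_3|\big).
\end{equation}

\smallskip
\emph{Step 2.} Set $D=B_0+B_1+B_2+B_3$, whose leading coefficient is $15$. We extend the poset until its chain polynomial is the monic quartic
\[
C=g+16z^4-zD.
\]
Define $p$ by $C=B_3+zp+zB_0$. Then $p$ is an integer polynomial of degree at most two, and it differs from $c(1+az)(1+bz)$ by a polynomial with coefficients $O(ab)$. Every integer polynomial of degree at most two can be written uniquely as
\[
uA_2+zS_0(1+az)+zS_1\big(1+(a+1)z\big),
\]
where $u,S_0,S_1$ are integers bounded by $O(a^2)$ times its largest coefficient in absolute value. For $(1+az)(1+bz)$ these integers are $1$, $b-4a$, and $4a-4$. So for $p$ they are
\[
u=c+O(a^3b),\quad S_0=c(b-4a)+O(a^3b),\quad S_1=c(4a-4)+O(a^3b).
\]
Since $ac/b\ge ab^3\ge a^5b$, they satisfy the hypotheses of Lemma~\ref{lem:sum} with $n_0=n_1=b$. Thus $p$ is a sum of initial polynomials lying between $A_2$ and $A$, all of which are available. Append one element over each summand, in order, and then one element over $B_0$. The chain polynomial is now $C$, and $B_0,\dots,B_3$ are still available.

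\smallskip
\emph{Step 3.} Let $(G_0,\dots,G_4)=(B_0,B_1,B_2,B_3,C)$ and $(n_0,\dots,n_4)=(2,3,4,5,1)$, and append $n_j$ elements over $G_j$ for each $j$. We have $h_Tg=g+T^4zq$, where $q=(1+17z/T+z^2/T^2)g$. The amount that remains to be added to the chain polynomial is therefore $z(T^4q+E)$, where
\[
E=D-16z^3-\sum_{j=0}^4n_jG_j.
\]
It suffices to prove that $T^4q+E$ is a sum of available polynomials.

The definitions of $q$ and $C$ give
\[
\frac{q-C}{z}-\frac CT=D+16\Big(\frac gT-z^3\Big)+\frac zT\Big(D-16z^3+\frac gT\Big).
\]
Both expressions in parentheses have degree at most two. The coefficients of the first are $1/T$, $O(c/T)$, and $O(bc/T)$, and those of the second are $O(ab)$. By \eqref{eq:coordinates}, the right side equals $\sum_{j\le3}\rho_jB_j$ with $\rho_j=1+O(1/a)$. The numbers $T^4\rho_j$ are integers because the $B_j$ form a $\mathbb{Z}$-basis.

The polynomial $E$ has degree at most four, constant term $e=O(1)$, and coefficients $O(T)$. So $(E-eC)/z$ has degree at most three, and its coordinates in the basis $B_0,\dots,B_3$ are integers of size $O(T^2)$. Altogether, $T^4q+E=uC+z\sum_{j\le4}S_jG_j$ for integers
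\[
u=T^4+O(1),\qquad S_j=T^4\big(1+O(1/a)\big)\ \text{ for } j\le3,\qquad S_4=T^3.
\]
After division by $T^4$, the sequence $u,S_0/n_0,\dots,S_4/n_4$ is within $O(1/a)$ of $1,\frac12,\frac13,\frac14,\frac15,0$. Lemma~\ref{lem:sum} applies and completes the proof.
\end{proof}

Together with Proposition~\ref{prop:NP}, the following theorem gives the first part of the main theorem. It shows, in addition, that the problem stays hard for real-rooted inputs.

\begin{theorem}
From an instance of numerical matching written in unary, one can compute in polynomial time a real-rooted polynomial $F\in\mathbb{Z}[z]$ such that:
\begin{enumerate}
\item if the instance has a solution, then $F$ is the chain polynomial of a unit interval order;
\item if it has none, then $F$ is not the independence polynomial of any claw-free graph.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\ell=kB+1$. Add $\ell$ to the entries of the first list, $4\ell$ to those of the second, and $20\ell$ to those of the third. Call the resulting numbers $w_1,\dots,w_{3k}$; their sum is $kt$, where $t=25\ell+B$. With $\Lambda$ as in Proposition~\ref{prop:construction}, let $T=\Lambda^t$ and
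\[
F=h_T^{\,k}\prod_{j=1}^{3k}\big(1+\Lambda^{w_j}z\big).
\]
This polynomial can be expanded in polynomial time, and it is real-rooted by Lemma~\ref{lem:hT}.

Suppose that the instance has a solution. For each of its triples, the three numbers $\Lambda^{w_j}$ have product $T$ and satisfy the hypotheses of Proposition~\ref{prop:construction}. The ordinal sum of the $k$ resulting unit interval orders has chain polynomial $F$.

Suppose now that $F=I_G$ for a claw-free graph $G$. By Lemma~\ref{lem:hT}, Corollary~\ref{cor:split} applies and yields disjoint sets $S_1,\dots,S_k$. Since $\Lambda>18$, Lemma~\ref{lem:necessary} gives $\sum_{j\in S_i}w_j\ge t$ for each $i$. Hence these sets partition $[3k]$, and equality holds for every $i$. If $S_i$ takes $\alpha$, $\beta$, and $\gamma$ entries from the three lists, then $\alpha+4\beta+20\gamma=25$, because the original entries add up to less than $\ell$. Thus $\gamma\le1$ for all $k$ sets, and so $\gamma=1$ for all of them. In the same way $\beta=1$, and then $\alpha=1$. The sets $S_i$ therefore solve the instance.
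\end{proof}

\section{The $f$-vectors of Posets and Flag Polytopes} \label{sec:others}

Lemma~\ref{lem:necessary} depends on the absence of claws, so Theorem~\ref{thm:others} needs a different cubic. Throughout this section, $a_1,\dots,a_{3k}$ and $T$ form an instance of 3-partition, scaled so that all these numbers are multiples of $100$. Let $r$ be an odd power of $3$ with $100T^2\le r\le900T^2$, and set
\[
R=1+rz,\qquad h=R^3+r^3z\,(4r-4TR+R^2).
\]
The coefficients of $h=1+h_1z+h_2z^2+h_3z^3$ satisfy
\begin{equation} \label{eq:h}
0<h_1\le4r^4,\qquad h_2=3r^2+(2-4T)r^4,\qquad h_3=r^3(1+r^2).
\end{equation}

To treat spheres, put $\theta(z)=z(1+z)/(1+2z)^2$. The face polynomial of a simplicial sphere of dimension $2e-1$ can be written uniquely as $(1+2z)^{2e}\gamma(\theta(z))$ with $\deg\gamma\le e$. This defines Gal's \emph{$\gamma$-polynomial} \cite{sG05}. It is multiplicative under joins, and for a cycle of length $n+4$ it equals $1+nz$. For a polynomial $p$ of degree $e$, we write $\widehat p=(1+2z)^{2e}p(\theta(z))$, and we note that $\widehat{pq}=\widehat p\,\widehat q$.

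\begin{lemma} \label{lem:irreducible}
Let $g_j=1+a_jz$. Both families $h,g_1,\dots,g_{3k}$ and $\widehat h,\widehat g_1,\dots,\widehat g_{3k}$ satisfy the hypotheses of Corollary~\ref{cor:split}.
\end{lemma}

\begin{proof}
Since $h(-1/r)=-4r^3$, the polynomial $h$ has a root in $(-1/r,0)$, where no $g_j$ vanishes. The map $\theta$ is an increasing bijection from $(-\frac12,0]$ to $(-\infty,0]$, so the condition on roots holds for the second family as well. It remains to check irreducibility.

If $1+mz$ divides $h$ for a nonzero integer $m$, then
\[
(m-r)^3=r^3\big(4rm^2-4Tm(m-r)+(m-r)^2\big).
\]
So $m=rv$ for a nonzero integer $v$, and
\[
(v-1)^3=r^2\big((v-1-2Tv)^2+(4r-4T^2)v^2\big).
\]
Reducing modulo $v$ shows that $v$ divides $r^2+1$. However, the right side is at least $3r^3v^2$, which forces $v>3r^3$. Hence $h$ is irreducible.

Let $\vartheta$ be a root of $h$. A number $\zeta$ with $(1+2\zeta)^{-2}=1-4\vartheta$ is a root of $\widehat h$. The norm of $1-4\vartheta$ is $(64+16h_1+4h_2+h_3)/h_3$. Since $3$ divides $h_1$, $h_2$, and $h_3$, this norm has odd $3$-adic valuation by \eqref{eq:h}. So $1-4\vartheta$ is not a square in $\mathbb{Q}(\vartheta)$, the number $\zeta$ has degree six, and $\widehat h$ is irreducible. Finally, $\widehat g_j=1+(a_j+4)z+(a_j+4)z^2$ has discriminant $(a_j+2)^2-4$, which is not a square.
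\end{proof}

\begin{lemma} \label{lem:negative}
Let $S\subseteq[3k]$ satisfy $\sum_{j\in S}a_j<T$, and let $p=h\prod_{j\in S}(1+a_jz)$. Then the coefficient of $z^2$ is negative in both $p$ and $\widehat p$.
\end{lemma}

\begin{proof}
The sum is at most $T-100$. By \eqref{eq:h}, the coefficients of $p$ satisfy $0<p_1\le5r^4$ and
\[
p_2\le3r^2+(2-4T)r^4+4r^4(T-100)+T^2\le-397r^4.
\]
Since $|S|\le3$, the degree $e$ of $p$ is at most six. The coefficient of $z^2$ in $\widehat p$ is $p_2+(4e-3)p_1+4e(2e-1)\le-397r^4+105r^4+264<0$.
\end{proof}

\begin{lemma} \label{lem:expansion}
Let $a,b,c$ be positive integers with sum $T$. Set $(r_1,\dots,r_6)=(r,r,r,c,b,a)$ and $Q_i=\prod_{j\le i}(1+r_jz)$. There are positive integers $m_0,\dots,m_5$ such that
\begin{equation} \label{eq:expansion}
h\cdot(1+az)(1+bz)(1+cz)=Q_6+z\sum_{i=0}^5m_iQ_i.
\end{equation}
\end{lemma}

\begin{proof}
Put $a'=r-a$ and $A=r(1+az)=aR+a'$, and define $b',c',B,C$ in the same way. The left side of \eqref{eq:expansion} is $Q_6+z(4r-4TR+R^2)ABC$. With $\sigma=ab'c'+a'bc'+a'b'c$ and $\tau=abc'+ab'c+a'bc$, expanding gives
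\begin{align*}
(4r-4TR+R^2)ABC={}&aR^3BC+b(a'-4Ta)R^3C\\
&+c\big(a'b'-4T(ab'+a'b)+4rab\big)R^3\\
&+(a'b'c'-4T\sigma+4r\tau)R^2\\
&+4(r\sigma-Ta'b'c')R+4ra'b'c'.
\end{align*}
Here $R^3BC=r^2Q_5$, $R^3C=rQ_4$, and $R^i=Q_i$ for $i\le3$. The coefficient of $R$ is positive because
\[
\frac{r\sigma}{a'b'c'}=\frac{ra}{a'}+\frac{rb}{b'}+\frac{rc}{c'}>a+b+c=T.
\]
The others are positive because $r/2\le a',b',c'\le r$ and $r\ge100T^2$.
\end{proof}

\begin{prop} \label{prop:realize}
The polynomial \eqref{eq:expansion} is the chain polynomial of an interval order. It is also the $\gamma$-polynomial of the boundary of a flag simplicial polytope of dimension twelve.
\end{prop}

\begin{proof}
Take disjoint sets $V_0,\dots,V_5$, where $V_i$ has $r_{i+1}$ marked elements and $m_i$ unmarked ones. Declare $x<y$ when $x$ is marked and belongs to an earlier set than $y$. This is a poset with nested strict down-sets. Counting chains by their top element gives $1+z\sum_i(r_{i+1}+m_i)Q_i$, which equals \eqref{eq:expansion}.

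For the second assertion, we use stellar subdivisions of edges. Subdividing an edge preserves flagness and adds to the $\gamma$-polynomial $z$ times the $\gamma$-polynomial of the link of that edge \cite[Section~2.4]{sG05}. It also preserves the property of being the boundary of a simplicial polytope \cite{ES74}.

Start from the free sum of six polygons with $r_1+4,\dots,r_6+4$ vertices. Its boundary is a join of six cycles, so it is flag and has $\gamma$-polynomial $Q_6$. For $0\le i\le5$, let $L_i$ be the join of the first $i$ cycles with $10-2i$ copies of the $0$-sphere; its $\gamma$-polynomial is $Q_i$. An edge of the sixth cycle has link $L_5$. Suppose that we subdivide an edge $xy$ with link $L_i$ by a new vertex $v$. Then $xv$ again has link $L_i$. Moreover, if $i\ge1$ and $u$ is a vertex of the $i$-th cycle of this link, then the link of $uv$ is isomorphic to $L_{i-1}$. As every $m_i$ is positive, we can therefore subdivide $m_5$ edges with link $L_5$, then $m_4$ edges with link $L_4$, and so on. The final $\gamma$-polynomial is \eqref{eq:expansion}.
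\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:others}]
Let $F=h^k\prod_{j}(1+a_jz)$. Both $F$ and $\widehat F$ can be computed in polynomial time, and their coefficients of $z$ are bounded by a polynomial in $k$ and $T$.

Suppose that the instance has a solution, and apply Proposition~\ref{prop:realize} to each of its triples. The ordinal sum of the resulting interval orders has chain polynomial $F$. The free sum of the resulting polytopes is flag and simplicial, and its boundary has face polynomial $\widehat F$.

Conversely, suppose that $F$ or $\widehat F$ is the independence polynomial of some graph. Lemma~\ref{lem:irreducible} and Corollary~\ref{cor:split} give disjoint sets $S_1,\dots,S_k$, and Lemma~\ref{lem:negative} shows that $\sum_{j\in S_i}a_j\ge T$ for each $i$. As the total is $kT$, all these sums equal $T$. The bounds $T/4<a_j<T/2$ then make each $S_i$ a triple, so the instance has a solution.

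This proves NP-hardness for every class of flag complexes that contains either the order complexes of all interval orders or the boundaries of all flag simplicial polytopes. For posets and interval orders, membership in NP is Proposition~\ref{prop:NP}.
\end{proof}

The posets and polytopes in this reduction have unbounded dimension. Theorem~\ref{thm:random} suggests asking whether this can be avoided.

\begin{prob}
Is there a fixed $d$ for which it is NP-hard to recognize the $f$-vectors of flag simplicial $d$-polytopes?
\end{prob}

\end{document}
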